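# A short proof of the smooth projection theorem for self-similar measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Algom, Rodriguez Hertz and Wang proved that a prescribed projection of a self-similar measure has a density in a Besov space when the rotations mix fast enough. We give a short, self-contained proof. A finite-difference identity replaces the fractional Sobolev analysis on the orbit of the plane, and a simple recursion handles unequal contraction ratios. The proof also lowers the required mixing rate, covers all $1<q<\infty$, and removes the restriction on the dimension of the orbit.

## 1. Introduction

### Setting

Let $\nu=\sum_i p_i\,f_i\nu$ be the self-similar probability measure on $\mathbb R^d$ given by a positive probability vector $(p_i)$ and finitely many maps
$$f_i(x)=r_iO_ix+v_i,\qquad 0<|r_i|<1,\quad O_i\in \mathrm{SO}(d).$$
It has compact support. No separation condition is assumed.

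Let $G$ be the closed group generated by the $O_i$. Fix a $k$-dimensional subspace $V$, where $1\le k<d$. Let $\mathcal O=GV$ be its orbit, $m$ the $G$-invariant probability measure on $\mathcal O$, and $D=\dim\mathcal O$. We write $\pi_W$ for the orthogonal projection onto $W$.

Put $\mathcal A=\{|r_i|\}$ and $a_0=\min\mathcal A$. For $a\in\mathcal A$ and a function $F$ on $\mathcal O$, let
$$Q_aF(W)=\sum_{i:\,|r_i|=a}p_i\,F(O_i^{-1}W).$$
In the notation of [ARW], $Q_a=\widetilde p_aP_{a,V}$. Write $\|\cdot\|_0$ for the operator norm on the mean-zero functions in $L^2(m)$. The mixing rate used in [ARW] is
$$\Gamma=\frac{-\log\sum_a\|Q_a\|_0}{-\log a_0}\in[0,\infty].$$

Fix radial Schwartz functions $\varphi,\psi$ on $\mathbb R^k$ such that $\widehat\varphi$ has compact support, $\widehat\psi$ is supported in $\{\frac12\le|\xi|\le2\}$, and
$$\widehat\varphi(\xi)+\sum_{j\ge1}\widehat\psi(2^{-j}\xi)=1 .$$
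Put $\psi_R(x)=R^k\psi(Rx)$. Being radial, these functions are defined on every $k$-dimensional subspace. The Besov norm is given by
$$\|f\|_{B^\beta_{q,q}}^q=\|f*\varphi\|_q^q+\sum_{j\ge1}2^{jq\beta}\|f*\psi_{2^j}\|_q^q .$$
The relative dimension $\dim_q^V\nu$ is the supremum of those $S\in(k,d]$ for which
$$\sum_{j\ge1}2^{j(q-1)(S-k)}\int_{\mathcal O}\|\pi_W\nu*\psi_{2^j}\|_{L^q(W)}^q\,dm(W)<\infty .$$
It equals $k$ if there is no such $S$. Throughout, $q'=q/(q-1)$.

### Previous results

Our subject is the main theorem of [ARW].

**Theorem A** (Algom, Rodriguez Hertz and Wang [ARW, Theorem 1.9]). *Let $d\ge3$, $1<q\le2$ and $k<b<S<\dim_q^V\nu$. Let $\sigma>D/2$, and if $q<2$ assume also that $\sigma<q$. Suppose that*
$$\Gamma>E:=b(q-1)+\frac{b(\sigma+b(q-1))}{S-b}=\frac{b}{S-b}\bigl(\sigma+(q-1)S\bigr).$$
*Then $\pi_V\nu$ is absolutely continuous, with density in $B^{(b-k)/q'}_{q,q}(V)$ and in particular in $L^q(V)$.*

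For dense rotations, every projection was already known to have the expected dimension, by Hochman–Shmerkin [HS] and Falconer–Jin [FJ]. Rapaport [R] showed that in the plane some projections can nevertheless be singular, even when $\dim\nu>1$.

After [ARW], Jin and Sahlsten [JS1] proved that every projection is absolutely continuous if $G=\mathrm{SO}(d)$, $d\ge3$, and $\nu$ has finite $t$-energy for some $t>k$. They need no spectral gap. Their estimates are in $L^1$ and, as they point out, do not give the Sobolev or Besov regularity of Theorem A. Related results on absolute continuity are in [JS2] and [ARW2]. To my knowledge, the original proof is the only previous proof of Theorem A.

### What is new

We give a much shorter proof, which yields the following stronger statement. Put
$$c_q=\frac{(q-1)(2-q)}{2q}\quad(1<q\le2),\qquad c_q=0\quad(q\ge2).$$

**Theorem B.** *Let $1<q<\infty$ and $k<b<S$. Suppose that*
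$$\int_{\mathcal O}\|\pi_W\nu*\psi_{2^j}\|_{L^q(W)}^q\,dm(W)\le C\,2^{-j(q-1)(S-k)}\qquad(j\ge1),\tag{1}$$
*and that some real number $\gamma$ satisfies*
$$\sum_{a\in\mathcal A}a^{-\gamma}\|Q_a\|_0\le1\tag{2}$$
*and*
$$\gamma>\frac b{S-b}\Bigl(\frac D2+c_qS\Bigr).\tag{3}$$
*Then for every $W\in\mathcal O$ the measure $\pi_W\nu$ has a density in $L^q(W)$. The $B^{(b-k)/q'}_{q,q}(W)$ norm of this density is bounded uniformly in $W$.*

**Theorem B implies Theorem A.** The assumption $k<S<\dim_q^V\nu$ gives (1). Every $\gamma\in(0,\Gamma)$ satisfies (2), because
$$\sum_a a^{-\gamma}\|Q_a\|_0\le a_0^{-\gamma}\sum_a\|Q_a\|_0=a_0^{\Gamma-\gamma}\le 1.$$
Take $\gamma=E$. Then (3) holds because $\sigma>D/2$ and $q-1>c_q$. ∎

For $q<2$, the condition $D/2<\sigma<q$ confines Theorem A to orbits of dimension at most three. The authors of [ARW] leave open whether this upper restriction on $\sigma$ is necessary. Theorem B shows that the theorem holds without it.

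## 2. Proof of Theorem B

Implied constants may depend on $\nu$ and its defining maps and weights, on $V,\varphi,\psi$, and on the fixed exponents. They never depend on a scale, on $W\in\mathcal O$, or on $g\in G$.

For $R>0$ and $W\in\mathcal O$, define
$$u_R(W)=\Bigl\|\int\psi(\,\cdot-R\pi_Wy)\,d\nu(y)\Bigr\|_{L^q(W)}=R^{-k/q'}\|\pi_W\nu*\psi_R\|_{L^q(W)} .$$
Then $0\le u_R\le\|\psi\|_q$, and hypothesis (1) reads
$$\|u_{2^j}\|_{L^q(m)}\lesssim 2^{-j\alpha},\qquad \alpha:=S/q'.\tag{4}$$
We must turn this average bound into a pointwise one.

For any orthogonal map $g$ we have $\pi_{gW}=g\pi_Wg^{-1}$. Since $\psi$ is radial, it follows that
$$u_R(gW)=\Bigl\|\int\psi(\,\cdot-R\pi_Wg^{-1}y)\,d\nu(y)\Bigr\|_{L^q(W)}.\tag{5}$$
In particular, $u_R$ is continuous on $\mathcal O$.

### Passing to a lower frequency

By a *rotation average* we mean a finite convex combination of the operators $F\mapsto F\circ g$, $g\in G$. Rotation averages preserve positivity, constants and the mean.

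**Lemma 1.** *Let $\rho>0$, and let $U$ be a function on $\mathcal O$ with $u_s\le U$ for all $s\in[a_0\rho,\rho]$. Then for every $R\ge a_0\rho$ there is a rotation average $T_R$ such that*
$$u_R\le T_RU\qquad\text{and}\qquad\|T_R\|_0\le(\rho/R)^\gamma .$$

*Proof.* Insert $\nu=\sum_ip_if_i\nu$ in the definition of $u_R$ and apply the triangle inequality. Translations do not change the $L^q$ norm. So (5), with $g=\operatorname{sgn}(r_i)O_i^{-1}$, gives
$$u_R(W)\le\sum_ip_i\,u_{|r_i|R}(O_i^{-1}W)=\sum_aQ_au_{aR}(W).$$

We use induction on the least $n\ge0$ with $(\max\mathcal A)^nR\le\rho$. If $R\le\rho$, take $T_R=I$. If $R>\rho$, take $T_R=\sum_aQ_aT_{aR}$, which is a rotation average because $\sum_ip_i=1$. Then $u_R\le T_RU$ by the display above, and by (2),
$$\|T_R\|_0\le\sum_a\|Q_a\|_0\Bigl(\frac{\rho}{aR}\Bigr)^\gamma\le\Bigl(\frac\rho R\Bigr)^\gamma.\qquad∎$$

### A sub-mean-value inequality

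Give $\mathcal O$ the $G$-invariant Hilbert–Schmidt distance $\|\pi_W-\pi_{W'}\|$. Then $\mathcal O$ is a compact $D$-dimensional submanifold of a Euclidean space, and $m$ is its normalized volume. Hence $m(B(W,\varepsilon))\asymp\varepsilon^D$ for $0<\varepsilon\le1$. Let
$$K_\varepsilon F(W)=\frac1{m(B(W,\varepsilon))}\int_{B(W,\varepsilon)}F\,dm .$$
This operator fixes constants and commutes with rotation averages. By Cauchy–Schwarz,
$$\sup_{\mathcal O}|K_\varepsilon F|\lesssim\varepsilon^{-D/2}\|F\|_{L^2(m)}.\tag{6}$$

**Lemma 2.** *Fix an integer $N\ge1$. For all $R\ge1$ and $0<\varepsilon\le1$,*
$$u_R\lesssim K_\varepsilon u_R+(\varepsilon R)^N\qquad\text{everywhere on }\mathcal O .$$

*Proof.* If $D=0$, then $\mathcal O$ is finite and $u_R\le|\mathcal O|\,K_\varepsilon u_R$. So assume $D\ge1$.

In the Lie algebra of $G$, let $\mathfrak m$ be a linear complement to the Lie algebra of the stabilizer of $V$. Then $\dim\mathfrak m=D$. By the inverse function theorem, $X\mapsto e^XV$ is a diffeomorphism from a neighbourhood of $0$ in $\mathfrak m$ onto a neighbourhood of $V$ in $\mathcal O$.

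Fix $W=gV$, with $g\in G$, and a unit vector $Y\in\mathfrak m$. Consider the curve in $L^q(V)$
$$h(t)=\int\psi\bigl(\,\cdot-R\pi_Ve^{-tY}g^{-1}y\bigr)\,d\nu(y).$$
By (5), $\|h(t)\|_q=u_R(ge^{tY}V)$.

By the chain rule, the $N$th derivative in $t$ of the integrand is a linear combination of translates of the partial derivatives of $\psi$ of order at most $N$. The coefficients are $O(R^N)$, since $R\ge1$ and $y$ lies in a fixed compact set. Minkowski's inequality therefore gives $\|h^{(N)}(t)\|_q\lesssim R^N$.

Applying the fundamental theorem of calculus $N$ times gives
$$\sum_{j=0}^N(-1)^{N-j}\binom Nj h(jt)=\int_{[0,t]^N}h^{(N)}(t_1+\dots+t_N)\,dt_1\cdots dt_N .$$
Solve for $h(0)$, take norms, and write $X=tY$. For every $X\in\mathfrak m$ we obtain
$$u_R(W)\le\sum_{j=1}^N\binom Nj u_R(ge^{jX}V)+O\bigl((R|X|)^N\bigr).$$

Now average over $X$ uniformly distributed in $\{X\in\mathfrak m:|X|\le c\varepsilon\}$, where $c>0$ is a small constant depending only on $N$ and the chart. For each $1\le j\le N$, the point $e^{jX}V$ lies in $B(V,\varepsilon)$, and its distribution has density $O(\varepsilon^{-D})$ with respect to $m$. Since $g$ preserves both distance and $m$, the average of $u_R(ge^{jX}V)$ is $O(K_\varepsilon u_R(W))$. ∎

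### Conclusion of the proof

By (3) we can choose $\delta>0$ so small that
$$\kappa:=(1+\delta)\frac D2+c_qS\qquad\text{satisfies}\qquad b':=\frac{\gamma S}{\gamma+\kappa}>b .$$
Fix an integer $N\ge\alpha/\delta$. For large $R$, put
$$\rho=R^{\gamma/(\gamma+\kappa)}\le R,\qquad\varepsilon=\rho^{-1-\delta},\qquad J=\{j\ge1:\ a_0\rho/4\le2^j\le4\rho\}.$$
Then $(\rho/R)^\gamma=\rho^{-\kappa}$, and $J$ has boundedly many elements.

For $s\in[a_0\rho,\rho]$, comparing Fourier supports gives $\psi_s=\sum_{j\in J}\psi_s*\psi_{2^j}$. Since $\|\psi_s\|_1=\|\psi\|_1$, Young's inequality shows that
$$u_s\le U:=C_0\sum_{j\in J}u_{2^j}$$
for a suitable constant $C_0$. Let $T=T_R$ be the rotation average given by Lemma 1.

The function $U$ has three properties:
$$\overline U:=\int U\,dm\lesssim\rho^{-\alpha},\qquad \|U\|_{L^2(m)}\lesssim\rho^{-\alpha+c_qS},\qquad U\lesssim K_\varepsilon U+\rho^{-\alpha}.\tag{7}$$
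Indeed, (4) gives $\|U\|_{L^q(m)}\lesssim\rho^{-\alpha}$. This proves the first bound, and also the second when $q\ge2$. When $q<2$, we use $U\lesssim1$ to get $\int U^2\,dm\lesssim\int U^q\,dm\lesssim\rho^{-q\alpha}$, and note that $q\alpha/2=\alpha-c_qS$. The third bound is Lemma 2 summed over $j\in J$, since $(\varepsilon\rho)^N\le\rho^{-\alpha}$.

Lemma 1, (6), (7) and the identity $TK_\varepsilon=K_\varepsilon T$ now give, everywhere on $\mathcal O$,
$$\begin{aligned}
u_R\le TU&\lesssim TK_\varepsilon U+\rho^{-\alpha}\\
&=K_\varepsilon T(U-\overline U)+\overline U+\rho^{-\alpha}\\
&\lesssim\varepsilon^{-D/2}\rho^{-\kappa}\|U\|_{L^2(m)}+\rho^{-\alpha}\\
&\lesssim\rho^{-\alpha}=R^{-b'/q'} .
\end{aligned}$$
Bounded $R\ge1$ are covered by $u_R\le\|\psi\|_q$. Hence
$$\|\pi_W\nu*\psi_{2^j}\|_{L^q(W)}\lesssim2^{-j(b'-k)/q'}\qquad(j\ge1,\ W\in\mathcal O).$$

Also $\|\pi_W\nu*\varphi\|_q\le\|\varphi\|_q$. The series $\pi_W\nu*\varphi+\sum_{j\ge1}\pi_W\nu*\psi_{2^j}$ converges to $\pi_W\nu$ as a distribution. Since $b'>k$, it also converges absolutely in $L^q(W)$, so $\pi_W\nu$ has an $L^q$ density. Finally, uniformly in $W$,
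$$\|\pi_W\nu\|^q_{B^{(b-k)/q'}_{q,q}}\lesssim1+\sum_{j\ge1}2^{-j(q-1)(b'-b)}<\infty .$$
This proves Theorem B, and with it Theorem A. ∎

## 3. Comparison with earlier arguments

The overall plan is that of [ARW]: use self-similarity to pass to a lower frequency, then use mixing of the rotations. Related arguments appear in Lindenstrauss–Varjú [LV]. The difference lies in how an $L^2$ spectral gap is made to give information at a single plane.

In [ARW], Sobolev embedding is applied to the function $W\mapsto\|\pi_W\nu*\psi_R\|_q^q$. This needs the Laplace–Beltrami operator and fractional Sobolev spaces on $\mathcal O$ (their §§2.2–2.3). It also needs a fractional Sobolev bound for this nonlinear function. That bound is their Proposition 2.5, proved in three cases using interpolation and Gagliardo–Slobodeckij seminorms. The restriction $\sigma<q$ comes from the limited smoothness of $z\mapsto|z|^q$.

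Lemma 2 replaces all of this. It takes differences *before* taking the norm, and the curve $h$ is smooth whatever $q$ is. Lemma 1 replaces the model decomposition of their §2.1. Because we bound each frequency separately, the frequency blocks and the two series of their §4 are also unnecessary.

The better threshold comes from the same change. Our mixing error is proportional to $\|U\|_{L^2(m)}$, which is already small by hypothesis.

Jin and Sahlsten [JS1] use the $q=1$ form of the first inequality in the proof of Lemma 1, together with a Lipschitz bound. In our argument a Lipschitz bound is the case $N=1$. That choice forces $\delta\ge\alpha$, and recovers the full range of Theorem A only when $D\le3q-2$. Higher differences remove this loss. An error term that retains the decay of the average also appears, for quadratic quantities on the circle, in [JS2].

Averaging higher differences is a classical device in approximation theory, known as taking higher-order Steklov means; see [DL]. Lemma 2 is an analogue of the Plancherel–Pólya inequality for band-limited functions. Averaging over a small ball before applying an $L^2$ gap is also standard.

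## 4. Consequences

Nothing in this section is needed for Theorems A and B.

**Corollary 3.** *Suppose that $k\le s<\dim_2^V\nu$ and*
$$\Gamma>\frac{s}{\dim_2^V\nu-s}\cdot\frac D2 .$$
*Then $\pi_W\nu$ has a density in $H^{(s-k)/2}(W)$ for every $W\in\mathcal O$.*

*Proof.* Choose $s<b<S<\dim_2^V\nu$ and $\gamma<\Gamma$ with $\gamma>bD/(2(S-b))$. Apply Theorem B with $q=2$, using $c_2=0$ and $B^\beta_{2,2}=H^\beta$. ∎

The corresponding result [ARW, Theorem 1.8] has $D/2+\dim_2^V\nu$ in place of $D/2$. The authors note that their Sobolev criterion in $\mathbb R^3$ cannot in general hold under strong separation. Their strongly separated examples lie in $\mathbb R^4$ and have dimension above $(3+\sqrt{21})/2\approx3.79$. With Corollary 3, the same construction works in $\mathbb R^3$.

**Corollary 4.** *Let $2<\Delta<3$ and $1\le s<\Delta^2/(\Delta+2)$. There is a strongly separated self-similar measure on $\mathbb R^3$ of dimension $\Delta$ whose projection onto every line has a density in $H^{(s-1)/2}\subset L^2$.*

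*Proof.* Let $p\equiv1\pmod4$ be a large prime and put $n=p+1$. Lubotzky, Phillips and Sarnak [LPS] construct $O_1,\dots,O_n\in\mathrm{SO}(3)$ whose uniform averaging operator has norm at most $2\sqrt p/(p+1)$ on the mean-zero functions in $L^2(S^2)$. The group $G$ is transitive on $S^2$, since otherwise the distance to an orbit would be a nonconstant invariant function. Thus $\mathcal O$ consists of all lines, and $D=2$.

Take equal weights, the common ratio $r=n^{-1/\Delta}$, and distinct translations $v_i\in\mathbb Z^3\cap[0,n^{1/3}]^3$. The $i$th first-level piece of the attractor lies within $O(rn^{1/3})$ of $v_i$, with an absolute constant. Since $rn^{1/3}\to0$, strong separation holds for large $p$. Then $\nu$ has dimension $\Delta$ and satisfies $\nu(B(x,t))\lesssim t^\Delta$. Hence its energy $I_S(\nu)=\iint|x-y|^{-S}\,d\nu(x)\,d\nu(y)$ is finite for $1<S<\Delta$.

We have $I_S(\nu)=c_S'\int|\widehat\nu(\xi)|^2|\xi|^{S-3}\,d\xi$ for a constant $c_S'>0$ [M, Theorem 3.10]. So Plancherel's theorem and polar coordinates give
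$$\int\|\pi_W\nu*\psi_R\|_2^2\,dm(W)\lesssim\int_{R/2\le|\xi|\le2R}|\widehat\nu(\xi)|^2|\xi|^{-2}\,d\xi\lesssim R^{1-S}I_S(\nu).$$
Thus $\dim_2^V\nu\ge\Delta$. Functions on $\mathcal O$ are even functions on $S^2$, so
$$\Gamma\ge\Delta\,\frac{\log\bigl((p+1)/(2\sqrt p)\bigr)}{\log(p+1)}.$$
As $p\to\infty$ the right side tends to $\Delta/2$, which exceeds $s/(\Delta-s)$. Corollary 3 therefore applies for large $p$. ∎

**The Lyapunov variant.** Theorem B also contains the variant of Theorem A in [ARW, Remark 1.10]. Put
$$\lambda_i=-\log|r_i|,\qquad\chi=\sum_ip_i\lambda_i,\qquad\omega=\max_i\lambda_i-\min_i\lambda_i .$$
That variant replaces $\Gamma>E$ by the assumption that, for some $x>\chi$ (written $\chi/(1-\varepsilon)$ there),
$$\sum_a\|Q_a\|_0<e^{-Ex}\qquad\text{and}\qquad 2(x-\chi)^2>Ex\,\omega^2 .$$
We check that (2) then holds with $\gamma=E$. This is immediate if $\omega=0$.

Otherwise put $t=4(x-\chi)/\omega^2$, so that $t>E$. Hoeffding's lemma, $\sum_ip_ie^{t(\lambda_i-\chi)}\le e^{t^2\omega^2/8}$, gives $\sum_ip_ie^{t(\lambda_i-x)}\le e^{-Ex}$.

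For $a_1,\dots,a_n\in\mathcal A$, apply the inequality $e^{Ez}\le1+e^{tz}$ to $z=-\log(a_1\cdots a_n)-nx$. Multiply by $\prod_\ell\|Q_{a_\ell}\|_0$ and sum over $\mathcal A^n$. Since $\|Q_a\|_0\le\sum_{|r_i|=a}p_i$, we get
$$\Bigl(e^{-Ex}\sum_aa^{-E}\|Q_a\|_0\Bigr)^n\le\Bigl(\sum_a\|Q_a\|_0\Bigr)^n+\Bigl(\sum_ip_ie^{t(\lambda_i-x)}\Bigr)^n\le2e^{-nEx}.$$
Taking $n$th roots and letting $n\to\infty$ proves (2).
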